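\documentclass[11pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newenvironment{proofof}[1]{\begin{proof}[Proof of {#1}]}{\end{proof}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Tab}{\mathsf{Table}}
\DeclareMathOperator{\load}{load}

\title{A Polynomial-Time $(1,1+\e)$-Approximation for\\ Min-Cost Chain-Constrained Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
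\maketitle

\begin{abstract}
In the \emph{min-cost chain-constrained spanning-tree} (MCCST) problem, one seeks a cheapest spanning tree that crosses each cut of a nested family at most a prescribed number of times. For every fixed $\e>0$, we give a randomized \emph{polynomial-time} algorithm that returns a tree that (i) costs no more than the best feasible tree, and (ii) exceeds each bound by a factor of at most $1+\e$. Linhares and Swamy lost a constant factor in both respects. Since then, (i) has been achieved in polynomial time with violation factor $26$ (Blauth and Zenklusen), and (i) and (ii) together in quasi-polynomial time (N\"agele and Zenklusen). Meeting the bounds exactly is NP-hard.

Our algorithm decides only \emph{where} along the chain the edges of the tree lie, and leaves the choice of the edges to a determinant. Its main ingredient is a compression theorem: intervals that cover each of $n$ points at most $k$ times can be slightly enlarged so that the intervals covering any one point are described by $O_\e(k+\log n)$ bits, instead of $k\log n$.
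\end{abstract}

\section{Introduction}
Many network-design problems call for a cheap spanning tree that crosses certain cuts only a few times. When the cuts are defined by single nodes, the picture is complete: following Goemans~\cite{Goemans}, Singh and Lau~\cite{SL} obtained optimal cost while exceeding each degree bound by at most one. Much less is known about the smallest achievable violation when an edge may lie in many of the cuts, as happens with thin trees~\cite{AGMOS}.

A basic problem of this kind is the \emph{min-cost chain-constrained spanning-tree} (MCCST) problem. The input is a connected graph $G=(V,E)$ on $n$ nodes with rational edge costs $\{c_e\}$, a chain $\es\neq S_1\subsetneq\dots\subsetneq S_\ell\subsetneq V$, and integer bounds $b_1,\dots,b_\ell$. A spanning tree $T$ is \emph{feasible} if $|T\cap\delta(S_p)|\le b_p$ for all $p$. We assume that a feasible tree exists, and let $\OPT$ be the least cost of one. Deciding feasibility is NP-hard~\cite{OZ}, so one looks for a \emph{$(\rho_1,\rho_2)$-approximation}: a spanning tree of cost at most $\rho_1\cdot\OPT$ that crosses each $\delta(S_p)$ at most $\rho_2b_p$ times.

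Olver and Zenklusen~\cite{OZ} obtained $\rho_2=9$ with no bound on the cost. Linhares and Swamy~\cite{LS} used Lagrangian duality to turn this into a $\bigl(\frac{\lambda}{\lambda-1},9\lambda\bigr)$-approximation for any $\lambda>1$ and nonnegative costs. Two incomparable improvements followed. N\"agele and Zenklusen~\cite{NZ} gave a randomized $(1,1+\e)$-approximation with running time $n^{O(\log n/\e^2)}$, and raised the prospect of achieving this guarantee efficiently. Very recently, Blauth and Zenklusen~\cite{BZ} gave the first polytime $\bigl(1,O(1)\bigr)$-approximation, with $\rho_2=26$.

\paragraph{Our contributions.}
We give a randomized \emph{polytime} $(1,1+\e)$-approximation algorithm for MCCST, for every fixed $\e>0$ (Theorem~\ref{main}). Its running time is $n^{2^{O(1/\e)}}$ times a polynomial in the input length. To our knowledge, no polytime algorithm with violation factor below $9$ was known, even without costs. The factor $1+\e$ cannot be replaced by $1$ unless NP has randomized polytime algorithms.

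As in~\cite{NZ}, and unlike in~\cite{LS,BZ}, our benchmark is the best feasible tree rather than the natural LP relaxation. This is unavoidable, since the LP can be feasible when every tree violates some bound by a factor of $2$~\cite{NZ}. Running our algorithm with suitably inflated bounds recovers the LP-relative guarantees of~\cite{LS,BZ} for chains, up to a factor of $1+\e$ in the violation.

The algorithm of~\cite{NZ} guesses the edges in every cut whose bound is $O(\log n)$, at a price of $\log n$ bits per edge. We can afford only $O(\log n)$ bits for the \emph{entire cut}. We therefore replace each edge by an interval of the chain, which stands for any edge that fits inside it. Our key structural result (Theorem~\ref{compress}) says that these intervals can be enlarged a little so that those meeting any one cut have a very short joint description. Connectivity and cost are then handled by linear algebra.

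\paragraph{Related work.}
For laminar families of cuts, Bansal et al.~\cite{BKKNP} obtain optimal cost and additive violation $O(\log n)$. Klein and Olver~\cite{KO} gave the first $\bigl(O(1),O(1)\bigr)$-approximation, and the result of~\cite{BZ} holds in this generality. A recent preprint~\cite{OAI} constructs trees that are thin up to a constant factor on all cuts. The quasi-polynomial algorithm of~\cite{NZ} also handles lower bounds and laminar families of constant width; we do not address these extensions.

We build on several known ideas. From~\cite{NZ} we take the dynamic program for cuts with constant bounds and the one-edge cost correction, both used in Section~\ref{general}. Our algebraic tools adapt valuated matroids and their multiple-exchange property~\cite{DW,Murota}, representative families~\cite{Lovasz,BCKN,FLPS}, barycentric spanners~\cite{AK}, and swap rounding~\cite{CVZ}. The compression theorem uses geometric rounding of load profiles, as in unsplittable flow on a line~\cite{BCES}, a median-splitting argument in the spirit of~\cite{DM}, and the idea behind the q-digest~\cite{SBAS} of storing a bounded number of points at each node of a search tree.

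\section{Menus and preliminaries}\label{prelim}
We may assume that $G$ is simple. Set $S_0=\es$ and $S_{\ell+1}=V$. We call the indices of the chain \emph{positions}, and say that $e$ \emph{crosses} $p$ if $e\in\delta(S_p)$. The positions crossed by an edge are consecutive. We write $E(S)$ for the set of edges with both ends in $S$. For a multiset $\sg$ of intervals, $\load_\sg(p)$ is the number of its members containing $p$; the sum of two multisets adds multiplicities. An event holds \emph{whp} if its failure probability can be made at most any given $\delta$ at a cost of a factor $\operatorname{poly}(\log(1/\delta))$ in the running time. We rely on only polynomially many such events.

Let $\Gamma$ be a simple graph with $N$ nodes and edge weights $w_e\in\{1,\dots,W\}$. A \emph{menu} is a set of edges. In a family of menus, the members count as distinct objects even if they are equal as sets, and a single edge is regarded as a one-element menu. For a family $\M$, define
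\[
h(\M):=\text{the maximum weight of a forest formed by picking at most one edge from each menu of }\M.
\]
Such a forest can be found by weighted matroid intersection.

\paragraph{Preliminaries.}
Join a new node $r$ to every node of $\Gamma$ by a \emph{root edge} of weight $0$. Let $\chi^v\in\mathbb R^N$ be the unit vector of node $v$, and $\chi^r=0$. Orient the edges arbitrarily. Give the root edge $vr$ the column $\chi^v$, and give a menu $M$ the column
\[
a_M=\sum_{e=uv\in M}z_{M,e}\,t^{w_e}(\chi^u-\chi^v),
\]
where $t$ and the $z_{M,e}$ are indeterminates. For a set $B$ of $N$ menus and root edges, let $\det B$ be the determinant of their columns and $\omega(B)$ its degree in $t$, with $\omega(B)=-\infty$ if $\det B=0$. We call $B$ a \emph{base} if $\det B\ne0$.

Expand $\det B$ by multilinearity. Each way of picking one edge from every member of $B$ gives its own monomial, whose coefficient is $\pm1$ if the picks form a spanning tree of $\Gamma+r$, and $0$ otherwise. So $\omega(B)$ is the maximum weight of such a tree, and $h(\M)$ is the maximum of $\omega(B)$ over the bases consisting of members of $\M$ and root edges.

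Sylvester's identity (see~\cite[\S8.1]{Fulton}) states that for $N\times N$ matrices $B,B'$ and a fixed set $Y$ of columns of $B$, the product $\det B\det B'$ is the sum of the products of determinants obtained by interchanging $Y$, in order, with each set $Y'$ of $|Y|$ columns of $B'$. Comparing degrees, for all bases $B,B'$ and all $Y\sse B$ there is $Y'\sse B'$ with $|Y'|=|Y|$ and
\begin{equation}\label{exch}
\omega(B-Y+Y')+\omega(B'-Y'+Y)\ \ge\ \omega(B)+\omega(B').
\end{equation}

We use three tools. The first says that a few extra menus compensate for ignoring a small family $Y$ when optimizing.

\begin{lemma}[Repair]\label{repair}
Let $U,O,Y$ be disjoint families of menus, and let $F^*\sse U$. There is $R\sse U$ with $|R|\le|Y|$ such that for every $F\sse U$,
\[
h(F\cup O)\ge h(F^*\cup R\cup O)\quad\Longrightarrow\quad h(F\cup O\cup Y)\ge h(F^*\cup O\cup Y).
\]
\end{lemma}

\begin{proof}
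Let $P,Q$ be families disjoint from $Y$. Take optimal bases $B$ for $P\cup Y$ and $B'$ for $Q$, and apply~\eqref{exch} to $B\cap Y$. This gives $R\sse Q$ with $|R|\le|Y|$ and $h(P\cup Y)+h(Q)\le h(P\cup R)+h(Q\cup Y)$. Taking $P=F^*\cup O$ and $Q=U\cup O$, and removing the members of $O$ from $R$, we get
\[
h(F^*\cup O\cup Y)+h(U\cup O)\le h(F^*\cup R\cup O)+h(U\cup O\cup Y).
\]
Taking instead $P=U\cup O$ and $Q=F\cup O\sse P$, we get
\[
h(U\cup O\cup Y)+h(F\cup O)\le h(U\cup O)+h(F\cup O\cup Y).
\]
The lemma follows by adding the two inequalities.
\end{proof}

The other two tools shorten a list of partial solutions, and round a convex combination of solutions. Their proofs appear in the Appendix.

\begin{lemma}[Pruning]\label{prune}
Fix a family $\Uc$ of menus. After a randomized preprocessing that succeeds whp, the following can be done for all inputs. We are given a node set $V'$, a family $Z\sse\Uc$ of $q$ menus, and a nonempty list $\Lc$ of subfamilies of $\Uc\sm Z$ whose edges have both ends in $V'$. We compute a sublist $\Lc'$ with at most $4^q$ members such that
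\[
\max_{F\in\Lc'}h(F\cup Z\cup O)=\max_{F\in\Lc}h(F\cup Z\cup O)
\]
for every $O\sse\Uc\sm Z$ whose edges have no end in $V'$. The time is polynomial in $N$, $W$, $|\Uc|$, $|\Lc|$ and $4^q$.
\end{lemma}

\begin{lemma}[Mixing]\label{mix}
Let $\M_1,\dots,\M_s$ be families of menus with convex multipliers $\lambda_1,\dots,\lambda_s$, let $\{\Cc_p\}$ be at most $N$ further families, and let $0<\e\le1$. In time polynomial in $W$ and the input length, we can find whp a family $\M\sse\bigcup_i\M_i$ such that
\[
h(\M)\ge\Bigl\lfloor\sum_i\lambda_ih(\M_i)\Bigr\rfloor\quad\text{and}\quad
|\M\cap\Cc_p|\le(1+\e)\sum_i\lambda_i|\M_i\cap\Cc_p|+\tfrac2\e\ln(2N^2W)\ \ \text{for all }p.
\]
\end{lemma}

\section{A dynamic-programming approximation algorithm}\label{algo}
From now on, $1/\e$ is an integer that is at least $50$. In this section we assume that the instance is \emph{normalized}: the costs are integers in $[0,3n^6]$, and $b_p\ge1/\e$ for all $p$. Section~\ref{general} removes both assumptions. Set $w_e=3n^7-c_e$, and let $T^*$ be an optimal tree. Every forest of weight at least $w(T^*)$ is a spanning tree of cost at most $\OPT$.

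\subsection{An overview}\label{overview}
Suppose first that all bounds equal some $k=O(\log n)$. We replace each edge of $T^*$ by the interval of positions that it crosses. We treat this interval as a \emph{slot}: a menu consisting of all edges that fit inside it. The task is now to choose slots of load about $k$ so as to maximize $h$. Enlarging a slot cannot decrease $h$. By the compression theorem, we may therefore assume that the slots containing any one position form one of polynomially many multisets. These multisets are the states of a left-to-right dynamic program (DP). The two sides of a cut interact only through the $O(k)$ slots in the state, so by Lemma~\ref{prune} it is enough to keep $2^{O(k)}$ partial solutions per state.

Unequal bounds cause two difficulties. First, a cut with bound $k'$ tolerates an error of only $\e k'$, so slots that meet cuts with very different bounds must be compressed separately. Each scale then contributes $\Theta(\log n)$ bits to the state, and there can be $\log\log n$ scales. We keep only a constant number of neighboring scales in the state. The remaining slots are few compared with the local bound, and Lemma~\ref{repair} lets us ignore them at a small price in load.

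Second, bounds above some threshold $K\approx\log n$ are too large for the DP. Between two consecutive cuts with bounds below $K$, we would like to fix a solution in advance by LP rounding. Lemma~\ref{repair} permits this, but adds $O(K)$ to the load, which is too much for bounds just above $K$. We therefore use $1/\e$ geometrically spaced thresholds, and let the DP choose \emph{one} multiset of slots that is good on average over all of them. Each cut suffers significantly under only a few thresholds, so the average of the resulting solutions has small load. Rounding this average does not harm the small cuts, where all the solutions draw on the same slots.

\subsection{Algorithm details and analysis}
Set
\[
m=1/\e,\qquad \theta=\tfrac2\e\ln(6n^9),\qquad K_j=2^j\lceil\theta/\e\rceil\ \ (1\le j\le m),\qquad K=K_m.
\]
Thus $\theta$ is the additive term of Lemma~\ref{mix} for the graph $G$, and $K=2^{O(1/\e)}\log n$. A position $p$ is \emph{$j$-light} if $b_p<K_j$, and \emph{light} if it is $m$-light. The positions $0$ and $\ell+1$ count as $j$-light for all $j$.

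A \emph{slot} is a nonempty set of consecutive light positions other than $0$ and $\ell+1$. The \emph{span} of an edge is the set of light positions that it crosses. The menu of a slot $I$ consists of the edges whose span is nonempty and contained in $I$. For a multiset $\sg$ of slots, $\sg[j]$ denotes the family of menus of those members that contain a $j$-light position.

The algorithm is as follows.
\begin{enumerate}[itemsep=2pt]
\item For each $j=1,\dots,m$ and each pair $\al<\beta$ of consecutive $j$-light positions, let $V'=S_\beta\sm S_\al$ and solve the LP
\begin{equation}\label{lp}
\max\ w^\intercal x\quad\text{s.t.}\quad x\text{ lies in the forest polytope of }G[V'],\quad x\bigl(\delta(S_p)\bigr)\le b_p+2K_j\ \ \forall\,\al<p<\beta.
\end{equation}
Write the optimum as a convex combination of forests, and apply Lemma~\ref{mix} with $\Cc_p=\delta(S_p)$ to obtain an edge set $F_{V'}\sse E(V')$. Let $H_j$ be the union of these sets over all pairs $\al<\beta$.

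\item Define $f(\sg):=\sum_{j=1}^mh(H_j\cup\sg[j])$. Compute a multiset $\sg$ of slots using Theorem~\ref{dpthm} below.

\item Apply Lemma~\ref{mix} to the families $\M_j=H_j\cup\sg[j]$, with multipliers $1/m$, where $\Cc_p$ consists of the menus that contain an edge crossing $p$. Here a member of $\sg$ is the \emph{same} menu in every $\M_j$ in which it appears. Return a maximum-weight forest $T$ picked from the resulting family $\M$.
\end{enumerate}

\paragraph{Analysis.}
We prove the following guarantee.

\begin{theorem}\label{normthm}
On a normalized instance, the algorithm runs in time $n^{2^{O(1/\e)}}$ and whp returns a $(1,1+59\e)$-approximation.
\end{theorem}

The proof has three parts. Lemma~\ref{heavy} shows that step 1 loses no weight. Theorem~\ref{dpthm}, proved in Section~\ref{dp}, describes step 2. We then bound the load after averaging.

\begin{lemma}\label{heavy}
Whp, the following hold for every $j$.
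\begin{enumerate}[(a),nosep]
\item No edge of $H_j$ crosses a $j$-light position, and $|H_j\cap\delta(S_p)|\le(1+\e)b_p+3K_j$ for all $p$.
\item If $T^*_j$ is the set of edges of $T^*$ that cross a $j$-light position, then $h(H_j\cup T^*_j)\ge w(T^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $(1+\e)(b_p+2K_j)+\theta\le(1+\e)b_p+3K_j$.

For (b), start with $T^*$ and replace the sets $F^*=T^*\cap E(V')$ by $F_{V'}$, one at a time. Consider one replacement. Let $Y$ be the set of current edges with exactly one end in $V'$, and $O$ the set of those with no end in $V'$. The edges of $Y$ belong to $T^*$ and cross $\al$ or $\beta$, so $|Y|\le2K_j$. Let $R$ be given by Lemma~\ref{repair} with $U=E(V')$. Every forest in $F^*\cup R$ is feasible for~\eqref{lp}, and weights are integers, so $h(F_{V'})\ge h(F^*\cup R)$. Since $O$ avoids $V'$, this gives $h(F_{V'}\cup O)\ge h(F^*\cup R\cup O)$. By Lemma~\ref{repair}, the replacement does not decrease $h$. At the end we have the set $H_j\cup T^*_j$.
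\end{proof}

\begin{theorem}\label{dpthm}
In time $n^{2^{O(1/\e)}}$, we can compute whp a multiset $\sg$ of slots such that
\begin{enumerate}[(a),nosep]
\item $\load_\sg(p)\le(1+41\e)b_p$ for all light $p$; and
\item $f(\sg)\ge f(\sg^*)$ for every multiset $\sg^*$ of slots with $\load_{\sg^*}(p)\le b_p$ for all light $p$.
\end{enumerate}
\end{theorem}

\begin{proofof}{Theorem~\ref{normthm}}
Let $\sg^*$ consist of the nonempty spans of the edges of $T^*$. Its load is at most $b_p$ at each light $p$, and each edge of $T_j^*$ can be picked from its own menu in $\sg^*[j]$. By Lemma~\ref{heavy}(b), $f(\sg)\ge f(\sg^*)\ge m\cdot w(T^*)$. Hence $w(T)=h(\M)\ge w(T^*)$, and $T$ is a spanning tree of cost at most $\OPT$.

Now fix $p$; we have $|T\cap\delta(S_p)|\le|\M\cap\Cc_p|$. If $b_p<K_1$, then no $H_j$ crosses $p$. So every menu of $\M\cap\Cc_p$ comes from a member of $\sg$ containing $p$, and there are at most $(1+41\e)b_p$ of these.

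Suppose that $b_p\ge K_1$. If $p$ is $j$-light, then $|\M_j\cap\Cc_p|\le(1+41\e)b_p$ as before. Otherwise, let $\al<p<\beta$ be the nearest $j$-light positions. We claim that a slot $I$ whose menu lies in $\sg[j]\cap\Cc_p$ contains $\al$ or $\beta$. By symmetry, assume that $I$ contains a position that is at most $\al$. Some edge in its menu crosses both $p$ and a position $p'\in I$. If $p'\ge\al$, then $\al\in I$ because $I$ is an interval. If $p'<\al$, then the edge crosses $\al$, and again $\al\in I$. This proves the claim, so there are at most $2(1+41\e)K_j\le4K_j$ such slots. By Lemma~\ref{heavy}(a), $|\M_j\cap\Cc_p|\le(1+\e)b_p+7K_j$. Therefore
\[
\frac1m\sum_j|\M_j\cap\Cc_p|\ \le\ (1+41\e)b_p+\frac7m\sum_{j:K_j\le b_p}K_j\ \le\ (1+55\e)b_p.
\]
As $\theta\le\e b_p$, Lemma~\ref{mix} gives $|\M\cap\Cc_p|\le(1+\e)(1+55\e)b_p+\e b_p\le(1+59\e)b_p$. The running time is dominated by step 2.
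\end{proofof}

\subsection{The dynamic program}\label{dp}
We now prove Theorem~\ref{dpthm}. Discard the positions that are not light, and renumber the others as $0,\dots,\ell+1$. Slots are then ordinary intervals in $\{1,\dots,\ell\}$, and $1/\e\le b_p<K$ for $1\le p\le\ell$. The states of the DP come from the following theorem, which we prove in Section~\ref{comp}.

\begin{theorem}[Compression]\label{compress}
Let $J$ be an interval of at most $n$ positions, and let $k\ge1/\e$ be an integer. In time $n^{O(1/\e)}2^{O(k/\e^2)}$ we can list a collection $\A(J,k)$ of multisets of intervals with the following property. Given any multiset $\sg$ of subintervals of $J$ with load at most $k$ everywhere, one can enlarge its members within $J$ to obtain a multiset $\hat\sg$ such that, for every $p\in J$:
\begin{enumerate}[(a),nosep]
\item $\load_{\hat\sg}(p)\le\load_\sg(p)+3\e k$; and
\item the members of $\hat\sg$ that contain $p$ form a multiset in $\A(J,k)$.
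\end{enumerate}
\end{theorem}

For positions $\al<\beta$, a slot is \emph{inside} $(\al,\beta)$ if it is contained in $\{\al+1,\dots,\beta-1\}$. It is a \emph{boundary} slot if it contains $\al$ or $\beta$, and it is \emph{outside} otherwise. Note that adding or enlarging a slot never decreases $f$. We first restate two of our tools in terms of $f$.

\begin{lemma}\label{tools}
Let $\Lc$ be a list of multisets of slots inside $(\al,\beta)$.
\begin{enumerate}[(a),nosep]
\item Let $F^*,O,Y$ be multisets of slots, with $F^*$ inside $(\al,\beta)$. There is a multiset $R$ of at most $m|Y|$ slots inside $(\al,\beta)$ such that every $F\in\Lc$ with $f(F+O)\ge f(F^*+R+O)$ satisfies $f(F+O+Y)\ge f(F^*+O+Y)$.
\item Given a multiset $Z$ of at most $12K$ boundary slots, we can \emph{prune} $\Lc$ to at most $4^{22mK}$ members while preserving $\max_Ff(F+Z+O)$ for every multiset $O$ of outside slots. This takes time polynomial in $n$, $|\Lc|$ and $4^{mK}$, after a single preprocessing that succeeds whp.
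\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of $m$ disjoint copies of $G$. Place $H_j$ in the $j$th copy, and let $H$ be the union of these sets. Let a slot contribute its menu to the $j$th copy whenever it contains a $j$-light position. Then $f(\sg)$ is the value of $h$ on $H$ together with the menus contributed by $\sg$.

For (a), apply Lemma~\ref{repair} with $H$ included in $O$, letting $U$ consist of the menus of $F^*$ and of all members of $\Lc$. We obtain at most $m|Y|$ menus, and let $R$ consist of the slots that contributed them.

For (b), let $\Uc$ consist of $H$ and $n$ copies of every menu that a slot can contribute; further copies never affect $h$. Let $V'$ be the union of the $m$ copies of $S_\beta\sm S_\al$. The edges in the menu of an inside slot have both ends in $V'$, and those of an outside slot have no end in $V'$. By Lemma~\ref{heavy}(a), at most $10mK$ edges of $H$ cross $\al$ or $\beta$. These edges and the menus of $Z$ form a family of size at most $22mK$, to which we apply Lemma~\ref{prune}. Every other edge of $H$ has both ends or no end in $V'$, and is added to all members of the list or to $O$ accordingly.
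\end{proof}

The \emph{level} of a position $p$ is $\lfloor\log_2b_p\rfloor$; the positions $0$ and $\ell+1$ have level $-\infty$. The level of a slot is the least level of its positions. Let $L=\lceil\log_2(8m/\e)\rceil$.

We define a recursive procedure $\Tab(\al,\beta,d,X)$. Its arguments satisfy two conditions:
\begin{itemize}[nosep]
\item $\al$ and $\beta$ have level less than $d$, and all positions in $J=\{\al+1,\dots,\beta-1\}$ have level at least $d$;
\item $X$ is a multiset of boundary slots with levels in $[d-L,d-1]$, with at most $8\cdot2^i$ slots of each level $i$.
\end{itemize}
The procedure returns a list of multisets of slots inside $(\al,\beta)$. If $J=\es$, it returns $\{\es\}$.

Otherwise, let $p_1<\dots<p_s$ be the level-$d$ positions in $J$ (possibly $s=0$), and set $p_0=\al$ and $p_{s+1}=\beta$. For $1\le i\le s$, a \emph{state} at $p_i$ is a multiset $A\in\A(J,6\cdot2^d)$ of subintervals of $J$, all containing $p_i$, such that
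\begin{equation}\label{state}
|A|+\load_X(p_i)\le(1+40\e)b_{p_i}.
\end{equation}
In particular, $|A|\le4\cdot2^d$. The only state at $p_0$ and at $p_{s+1}$ is $\es$.

States $A$ at $p_i$ and $A'$ at $p_{i+1}$ are \emph{compatible} if they have the same slots containing both $p_i$ and $p_{i+1}$, with the same multiplicities. In that case, let $A^-$ consist of the slots of $A$ that do not contain $p_{i+1}$. Let $X_i(A,A')$ consist of $A^-+A'$ and the slots of $X$ that have level greater than $d-L$ and contain $p_i$ or $p_{i+1}$. We compute a list $\Lc(i,A)$ for each state $A$ at $p_i$, as follows.
\begin{enumerate}[itemsep=2pt]
\item Set $\Lc(0,\es)=\{\es\}$.
\item For $i=0,\dots,s$ and each state $A'$ at $p_{i+1}$, list all multisets $F+A^-+F'$, where $A$ is compatible with $A'$, $F\in\Lc(i,A)$, and $F'\in\Tab\bigl(p_i,p_{i+1},d+1,X_i(A,A')\bigr)$. Prune this list by Lemma~\ref{tools}(b) for the pair $(\al,p_{i+1})$, where $Z$ consists of $A'$ and the slots of $X$ that contain $\al$ or $p_{i+1}$. Call the result $\Lc(i+1,A')$.
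\item Return $\Lc(s+1,\es)$.
\end{enumerate}
The recursive calls satisfy the two conditions on the arguments, and $|Z|\le4\cdot2^d+8\cdot2^d\le12K$. The \emph{top call} is $\Tab(0,\ell+1,d_0,\es)$, where $d_0$ is the least level of a position in $\{1,\dots,\ell\}$. (If there is no such position, we simply take $\sg=\es$.) Since $2^{d_0}>1/(2\e)$, Theorem~\ref{compress} applies with $k=6\cdot2^d$ in every call.

\begin{lemma}\label{sound}
Every multiset $\sg$ returned by the top call satisfies $\load_\sg(p)\le(1+41\e)b_p$ for all $p$.
\end{lemma}

\begin{proof}
Unfolding the recursion, $\sg$ is assembled from a tree of calls, with one sequence of compatible states in each. By compatibility, the state at a level-$d$ position consists of exactly the level-$d$ slots of $\sg$ that contain it.

In a call with arguments $(\al,\beta,d,X)$, a slot of level less than $d$ that meets $\{\al,\dots,\beta\}$ must contain $\al$ or $\beta$. It follows by induction on $d$ that, in each call of the tree, $X$ consists of exactly the boundary slots of $\sg$ with levels in $[d-L,d-1]$.

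Let $p$ have level $d$. Every slot containing $p$ has level at most $d$. By~\eqref{state}, at most $(1+40\e)b_p$ of those in $\sg$ have level at least $d-L$. A slot of level $i<d-L$ that contains $p$ also contains the nearest level-$i$ position on the left or on the right of $p$, so $\sg$ has at most $8\cdot2^i$ of them. These levels contribute at most $8\cdot2^{d-L}\le\e b_p$ in total.
\end{proof}

\begin{lemma}\label{complete}
Consider a call $\Tab(\al,\beta,d,X)$. Let $F^*$ be a multiset of slots inside $(\al,\beta)$ with
\[
\load_{F^*+X}(p)\le b_p+20\e\cdot2^d\qquad\text{for all }p\in J,
\]
and let $O$ be a multiset of outside slots. Then the call returns some $F$ with $f(F+X+O)\ge f(F^*+X+O)$.
\end{lemma}

\begin{proof}
We use downward induction on $d$. The claim is trivial if $J=\es$, which covers all sufficiently large $d$. Otherwise, we modify $F^*+X+O$ in three stages, without decreasing $f$.

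\emph{Compressing.} At a level-$d$ position, $F^*$ has load at most $3\cdot2^d$. A level-$d$ slot containing $p$ contains the nearest level-$d$ position on one side of $p$, so the level-$d$ slots of $F^*$ have load at most $6\cdot2^d$ everywhere. Enlarge them by Theorem~\ref{compress}, and call the result $C$. Let $F^*_i$ consist of the slots of $F^*$ inside $(p_i,p_{i+1})$. The current multiset is $C+\sum_iF^*_i+X+O$, and its load at each $p\in J$ is at most $b_p+38\e\cdot2^d$. So the slots of $C$ containing $p_i$ form a state $A_i$, and consecutive states are compatible.

\emph{Recursing.} For $i=0,\dots,s$ in turn, we replace $F^*_i$ by a member of $\Lc_i=\Tab(p_i,p_{i+1},d+1,X_i)$, where $X_i=X_i(A_i,A_{i+1})$. Split the current multiset with respect to $(p_i,p_{i+1})$. Its inside part is $F^*_i$; call its outside part $O_i$. Its boundary part is $X_i+Y_i$, where $Y_i$ consists of level-$(d-L)$ slots of $X$.

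Apply Lemma~\ref{tools}(a) to $\Lc_i$, with $F_i^*$, $X_i+O_i$ and $Y_i$ in the roles of $F^*$, $O$ and $Y$. It gives a multiset $R$ with $|R|\le8m2^{d-L}\le\e2^d$. Between $p_i$ and $p_{i+1}$, the load of $F_i^*+R+X_i$ is at most $b_p+39\e\cdot2^d\le b_p+20\e\cdot2^{d+1}$. By induction, some $F_i\in\Lc_i$ satisfies $f(F_i+X_i+O_i)\ge f(F^*_i+R+X_i+O_i)$. By the choice of $R$, replacing $F_i^*$ by $F_i$ in the current multiset does not decrease $f$.

\emph{Pruning.} For $i=0,\dots,s$ in turn, suppose that the part of the current multiset inside $(\al,p_i)$ is some $F\in\Lc(i,A_i)$; for $i=0$ this part is empty. Then the part inside $(\al,p_{i+1})$ is $F+A_i^-+F_i$, which is listed in step 2 for the state $A_{i+1}$. The boundary part is the multiset $Z$ used in that step. By Lemma~\ref{tools}(b), we can replace the inside part by a member of $\Lc(i+1,A_{i+1})$ without decreasing $f$.

At the end, the current multiset is $F+X+O$ with $F\in\Lc(s+1,\es)$.
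\end{proof}

\begin{proofof}{Theorem~\ref{dpthm}}
Among the multisets returned by the top call, output one that maximizes $f$. Parts (a) and (b) follow from Lemmas~\ref{sound} and~\ref{complete}.

For the running time, we store the result of every call. Each collection $\A(J,6\cdot2^d)$ and each pruned list has size $n^{2^{O(1/\e)}}$, since $2^d\le K$. In a call with arguments $(\al,\beta,d,X)$, the level-$i$ part of $X$ is determined by $\al$, $\beta$, and two states of the enclosing level-$i$ call. So, given $(\al,\beta,d)$, the multiset $X$ is determined by $2L=O(\log(1/\e))$ states. The number of distinct calls, and the time spent in each, are thus $n^{2^{O(1/\e)}}$.
\end{proofof}

\section{Compressing a family of intervals}\label{comp}
We now prove Theorem~\ref{compress}. We will \emph{encode} the enlarged intervals containing $p$ in $O(k/\e^2+\e^{-1}\log n)$ bits, in such a way that a polytime decoder that knows only $J$, $k$, $n$ and $\e$ can recover them. The collection $\A(J,k)$ is then obtained by running the decoder on all bit strings of this length.

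There are two things to encode: where the endpoints are, and which left endpoint goes with which right endpoint. We enlarge the intervals twice, starting with the second issue. The \emph{order type} of a list of intervals records, for every two of them, how their left endpoints compare and how their right endpoints compare. In general it takes $\Theta(q\log q)$ bits for $q$ intervals, which is too many.

\begin{lemma}\label{group}
The members of any multiset of subintervals of $J$ can be enlarged within $J$ so that the load at each position grows by a factor of at most $1+\e$, and the following holds. For every $p$, if $q$ enlarged intervals contain $p$, then their order type (in a suitable numbering) can be encoded in $O(1+q/\e^2)$ bits.
\end{lemma}

\begin{proof}
We split $J$ recursively into \emph{pieces}, starting with $J$ itself, and place weighted \emph{marks} on positions as we go. Given a nonempty piece $J'$, consider the marks in $J'$ that were placed by its proper ancestors. Choose a \emph{pivot} $s\in J'$ such that at most half of their weight lies strictly on either side of $s$. The \emph{bundle} of $J'$ consists of the intervals that lie in $J'$ and contain $s$.

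Sort the bundle by increasing left endpoint, and cut it into consecutive \emph{left groups}. A group preceded by $i$ intervals has size $1+\lfloor\e i\rfloor$, except that the last group may be smaller. Move all left endpoints of a group to the smallest among them, the \emph{anchor} of the group. For the $j$th group, place a mark of weight $2^{-j}$ on its anchor; we call $j$ the \emph{index} of the group. Treat the right endpoints symmetrically, forming right groups. Then recurse on the two parts of $J'\sm\{s\}$.

Every interval belongs to exactly one bundle, and stays within its piece. Consider a position $x<s$. The intervals of the bundle that newly contain $x$ all lie in the last left group whose anchor is at most $x$. If $i$ intervals precede this group, then they and the first member of the group already contained $x$. So the load of the bundle at $x$ grows by at most $\lfloor\e i\rfloor$, and hence by a factor of at most $1+\e$. The case $x>s$ is symmetric.

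A piece places marks of total weight less than $1$ on each side of its pivot. By induction and the choice of the pivots,
\begin{equation}\label{marks}
\text{in every piece, the marks placed by its proper ancestors have total weight at most }2.
\end{equation}

Fix $p$. The enlarged intervals containing $p$ come from the pieces containing $p$, which form a path in the recursion. Call such an interval \emph{forward} if its pivot is at least $p$, and \emph{backward} otherwise. We encode how to sort the forward intervals by right endpoint and by left endpoint. The backward intervals are handled symmetrically. After that, $O(q)$ further bits specify how the two kinds interleave in each of the two orders, and which consecutive endpoints are equal.

A bundle that contributes $i\ge1$ forward intervals contributes exactly its first $g$ left groups, for some $g$. Let $s_j$ be the total size of its first $j$ left groups. We have $s_1=1$, $s_j\ge(1+\e)s_{j-1}$ for $1<j<g$, and $s_g=i$. Hence $g=O(\e^{-1}\log(2i))$, and
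\begin{equation}\label{sums}
g^2=O(i/\e^2),\qquad s_1+\dots+s_g=O(i/\e).
\end{equation}

\emph{The right endpoints.} Number the forward intervals by nonincreasing right endpoint. The bundles then appear consecutively, from the top of the path down, because a lower piece lies to the left of the pivot of every higher forward bundle. For each contributing bundle, we write in unary $i$, $g$, and, for each of its forward intervals in order, the number $g-j+1$, where $j$ is the index of its left group. These numbers sum to $s_1+\dots+s_g$, so the bundle uses $O(i/\e)$ bits. The decoder now knows the left group of every forward interval.

\emph{The left endpoints.} It remains to sort these groups by anchor. We break ties in favor of the higher bundle, and then the smaller index. First we write, in unary, the indices of the groups in this order. Next, for each group $\gamma$, say of index $j$, we write the number of index-$j$ groups that belong to higher bundles and come after $\gamma$. The anchor of such a group lies between the anchor of $\gamma$ and $p$, and hence in the piece of $\gamma$. It carries a mark of weight $2^{-j}$, so by~\eqref{marks} the number written is at most $2^{j+1}$, and $j+2$ bits suffice.

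From these numbers, the decoder sorts the groups of each index by inserting them from the top bundle down. The sequence of indices then gives the whole order. This part uses $O(j)$ bits for a group of index $j$, and so $O(g^2)=O(i/\e^2)$ bits per bundle by~\eqref{sums}. Summing over the bundles completes the proof.
\end{proof}

\begin{proofof}{Theorem~\ref{compress}}
First apply Lemma~\ref{group}, which adds at most $\e k$ to the load. Below, ``interval'' refers to an interval after this first enlargement.

Let $D=\lfloor\e k\rfloor\ge\e k/2$ and $\kappa=\lceil n^{1/D}\rceil$. Build a tree with root $J$ by splitting each node that has at least two positions into at most $\kappa$ subintervals, as evenly as possible. Its leaves are single positions, and each position lies in at most $D$ non-leaf nodes. Take two copies of this tree, a left one and a right one.

\emph{The second enlargement.} Non-leaf nodes will become \emph{occupied} over time; leaves never do. The \emph{left cell} of an interval $I=[l,r]$ is the highest unoccupied node of the left tree containing $l$. Its \emph{right cell} is the highest unoccupied node of the right tree containing $r$. Its \emph{proposal} runs from the first position of its left cell to the last position of its right cell. A proposal contains $I$, and can only shrink over time.

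In each round, we process an unprocessed interval $I$ with the longest proposal, breaking ties by smallest $l$ and then by largest $r$. We let $\hat I$ be this proposal, and call the two current cells the left and right \emph{zones} of $I$. Each of these zones becomes occupied unless it is a leaf.

If $x\in\hat I\sm I$, then $x$ lies in a non-leaf zone of $I$. A non-leaf node is the zone of at most one interval, so the load at $x$ grows by at most $2D$. This proves (a). In particular, the final load is at most $4k$.

The rule of choosing the longest proposal gives the following property, in both trees.
\begin{itemize}
\item[($*$)] Every proper ancestor of the zone of $I$ is the zone of an interval $I'$ that was processed before $I$ and satisfies $\hat I'\supseteq\hat I$.
\end{itemize}
To see this for the left tree, note that the ancestor was occupied by some $I'$ before $I$ was processed. In that round, it was the left cell of both $I$ and $I'$. So their proposals started at the same position, and the proposal of $I'$ was at least as long. Thus $\hat I'$ contains the proposal of $I$ in that round, which contains $\hat I$.

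\emph{The encoding.} Fix $p$, and call $I=[l,r]$ \emph{active} if $p\in\hat I$. An active interval is \emph{central} if $l\le p\le r$, \emph{late} if $p<l$, and \emph{early} if $r<p$. Let $\Zc_L$ and $\Zc_R$ be the sets of left and right zones of the active intervals. Each has at most $4k$ nodes, and by ($*$) each is closed under taking ancestors. We record:
\begin{enumerate}[nosep]
\item the sets $\Zc_L$ and $\Zc_R$;
\item the order type of the central intervals;
\item for each central interval, the lowest node of $\Zc_L$ containing $l$ and the lowest node of $\Zc_R$ containing $r$;
\item the multisets of left zones and of right zones of the late intervals, and likewise for the early ones;
\item the kinds (central, late, or early) of the active intervals, in the order of processing.
\end{enumerate}
Item 1 takes $O(k\log\kappa)=O(k+\e^{-1}\log n)$ bits, by a depth-first traversal. Item 2 takes $O(k/\e^2)$ bits by Lemma~\ref{group}. For item 3, the nodes of $\Zc_L$ cut $J$ into $O(k)$ segments, and the lowest node containing a position depends only on its segment. Given item 2, it suffices to write in unary how many left endpoints lie in each segment, and similarly on the right. This takes $O(k)$ bits. Item 4 lists multisets of size $O(k)$ over known sets of size $O(k)$, so it also takes $O(k)$ bits, as does item 5.

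\emph{The decoding.} The left zone of a late interval is a non-leaf node containing $p$. So these zones are distinct nodes on one root-to-leaf path. By ($*$), the late intervals were processed from the top of this path down, and their enlargements form a decreasing chain. Their right zones therefore came in nonincreasing order of last position. Right zones with the same last position lie on a common root-to-leaf path, and came from the top down. Hence item 4 determines both zones of the first late interval, of the second, and so on. The early intervals are symmetric.

The decoder now replays the rounds in which active intervals were processed, following item 5. Only active intervals occupy nodes of $\Zc_L$ and $\Zc_R$, so it can keep track of which of these nodes are occupied. In a late or early round, it already knows the two zones.

Consider a central round. The current left cell of an unprocessed central interval is its eventual zone or an ancestor of that zone, so it belongs to $\Zc_L$. It is therefore the highest unoccupied node on the path from the root to the node recorded in item 3. The same holds on the right. So the decoder knows the proposals of all unprocessed central intervals. The one processed in this round has the longest proposal among them, and item 2 resolves ties. (Identical intervals are interchangeable.) Thus the decoder recovers $\hat I$ for every active $I$, which proves (b).
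\end{proofof}

\section{Arbitrary costs and bounds}\label{general}
It remains to remove the two assumptions made in Section~\ref{algo}. We begin with the costs. The final exchange in the next proof follows the correction step of~\cite{NZ}.

\begin{lemma}\label{costs}
Suppose that $b_p\ge1/\e$ for all $p$. For arbitrary rational costs, possibly negative, we can find whp a $(1,1+60\e)$-approximation in time $n^{2^{O(1/\e)}}$ times a polynomial in the input length.
\end{lemma}

\begin{proof}
Let $\gamma_1<\gamma_2<\cdots$ be the distinct costs, let $g_i=\gamma_{i+1}-\gamma_i$, and let $T_0$ be a minimum spanning tree. For a spanning tree $T$, let $\nu_i(T)$ be its number of edges of cost greater than $\gamma_i$, minus the same number for $T_0$. Then $\nu_i(T)\ge0$, $\sum_i\nu_i(T)\le n^3$, and $c(T)-c(T_0)=\sum_ig_i\nu_i(T)$.

Let $\Delta=\OPT-c(T_0)$. Either $\Delta=0$, or $\min_ig_i\le\Delta\le n\sum_ig_i$. So, by trying polynomially many values, we may assume that we know $\Delta'>0$ such that $\Delta=0$ or $\Delta\le\Delta'\le2\Delta$. (We keep the cheapest tree found that meets the relaxed bounds.) Put $u=\Delta'/(4n^4)$ and $g'_i=\min\{\lceil g_i/u\rceil,6n^4\}$. Replace each cost $\gamma_i$ by $g'_1+\dots+g'_{i-1}$. The new instance is normalized, and Theorem~\ref{normthm} gives a tree $T$ that violates the bounds by a factor of at most $1+59\e$ and satisfies
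\[
\sum_ig'_i\nu_i(T)\le\sum_ig'_i\nu_i(T^*).
\]
If $\Delta=0$, the right side is $0$, so all $\nu_i(T)$ vanish and $c(T)=\OPT$. Otherwise, the right side is at most $\Delta/u+n^3<6n^4$. So $\nu_i(T)=0$ whenever $g'_i=6n^4$, and
\[
c(T)-c(T_0)\le u\sum_ig_i'\nu_i(T)\le\Delta+un^3\le\bigl(1+\tfrac1{2n}\bigr)\Delta.
\]
There is a bijection $\phi:T\sm T_0\to T_0\sm T$ such that every $T-e+\phi(e)$ is a spanning tree~\cite{Brualdi}. If $T\ne T_0$, the best of these exchanges lowers the cost by at least $(c(T)-c(T_0))/n$. After making it, the cost is at most $c(T_0)+(1-\frac1n)(1+\frac1{2n})\Delta\le\OPT$. The exchange adds at most $1\le\e b_p$ edges to each cut.
\end{proof}

Cuts with bounds below $1/\e$ can be handled exactly by the dynamic program of~\cite{NZ}, with Lemma~\ref{costs} in place of its LP. This gives our main result.

\begin{theorem}\label{main}
For every $\e\in(0,1]$, there is a randomized algorithm for MCCST that whp returns a spanning tree $T$ with $c(T)\le\OPT$ and $|T\cap\delta(S_p)|\le(1+\e)b_p$ for all $p$. Its running time is $n^{2^{O(1/\e)}}$ times a polynomial in the input length.
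\end{theorem}

\begin{proof}
By rescaling $\e$, it suffices to achieve the factor $1+60\e$ when $1/\e\ge50$ is an integer. Let $p_1<\dots<p_s$ be the positions with $b_p<1/\e$. Put $p_0=0$, $p_{s+1}=\ell+1$, and $V_i=S_{p_i}$.

A \emph{guess} at $i$ is a pair $(C,P)$. Here $C\sse\delta(V_i)$ has at most $b_{p_i}$ edges, and $P$ is a forest of new, \emph{virtual} edges on the set $V(C)\sm V_i$ of outer ends of $C$. At $0$ and $s+1$, the only guess is $(\es,\es)$. There are $n^{O(1/\e)}$ guesses. For $i\ge1$, a \emph{solution} for a guess is a set $F\sse E(V_i)$ such that $F\cup C\cup P$ is a spanning tree on $V_i\cup V(C)$, and $F\cup C$ crosses each $p\le p_i$ at most $(1+60\e)b_p$ times. We store at most one solution per guess, starting with $F=\es$ at $i=0$.

To process $(C,P)$ at $i$, consider each guess $(C',P')$ at $i-1$ that has a stored solution $F'$ and satisfies $C'\cap\delta(V_i)=C\cap\delta(V_{i-1})$. Form an instance on the node set $V_i\cup V(C)$. Its edges are $E(V_i\sm V_{i-1})$, with their original costs, and the \emph{forced} edges $F'\cup C'\cup C\cup P$, which get a sufficiently negative cost. Its chain consists of the sets $S_p$ with $p_{i-1}<p<p_i$, with their original bounds, all of which are at least $1/\e$. Run the algorithm of Lemma~\ref{costs} on this instance. If it returns a tree that contains all forced edges and meets the relaxed bounds, then the edges of this tree in $E(V_i)$ form a solution for $(C,P)$. We store the cheapest solution found, and output the one stored at $s+1$.

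Let $C_i=T^*\cap\delta(V_i)$. For each component of $T^*\cap E(V\sm V_i)$, take a virtual tree on the outer ends of $C_i$ in that component, and let $P_i$ be the union of these trees. For $i\ge1$ and $F\sse E(V_i)$, the set $F\cup C_i\cup P_i$ is a spanning tree on $V_i\cup V(C_i)$ if and only if $F\cup(T^*\sm E(V_i))$ is a spanning tree of $G$.

We show by induction that a solution $F_i$ with $c(F_i)\le c(T^*\cap E(V_i))$ is stored for $(C_i,P_i)$. Given $F_{i-1}$, the set $T'=F_{i-1}\cup(T^*\sm E(V_{i-1}))$ is a spanning tree of $G$. Let $F=T'\cap E(V_i)$, so that $c(F)\le c(T^*\cap E(V_i))$. Then $F\cup C_i\cup P_i$ is a spanning tree of the instance formed from $(C_{i-1},P_{i-1})$ and $(C_i,P_i)$. It contains all forced edges, and crosses the cuts of that instance exactly as $T^*$ does. Whp, the tree given by Lemma~\ref{costs} costs no more than this one. It therefore contains all forced edges too, and yields a solution of cost at most $c(F)$. Taking $i=s+1$ proves the theorem.
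\end{proof}

\appendix
\section{Proof of Lemma~\ref{prune}}
Let $Q=\lceil N2^{N+|\Uc|}/\delta\rceil$, where $\delta$ is the allowed failure probability. The preprocessing draws each $z_{M,e}$ independently and uniformly from $\{1,\dots,Q\}$. For a base $B$, the coefficient of $t^{\omega(B)}$ in $\det B$ is a nonzero polynomial of degree at most $N$ in these variables. There are at most $2^{N+|\Uc|}$ bases. By the Schwartz--Zippel lemma, with probability at least $1-\delta$ none of these coefficients vanishes. Assume that this is so.

Now $\det B$ is an integer polynomial in $t$ of degree $\omega(B)$, and the absolute values of its coefficients sum to at most $\Lambda=(N^2Q)^N$. Substitute $t=2^{N+2|\Uc|+2}\Lambda$. All entries are then integers of polynomial length, and $t^{\omega(B)}/2\le|\det B|\le\Lambda t^{\omega(B)}$. For $\M\sse\Uc$, define $\Phi(\M)=\det\bigl(I+\sum_{M\in\M}a_Ma_M^\intercal\bigr)$. By the Cauchy--Binet formula, $\Phi(\M)$ is the sum of $(\det B)^2$ over the bases made of members of $\M$ and root edges. Hence
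\begin{equation}\label{phi}
\tfrac14\,t^{2h(\M)}\ \le\ \Phi(\M)\ \le\ 2^{N+|\Uc|}\Lambda^2\,t^{2h(\M)}.
\end{equation}

Let $F\in\Lc$, and let $O$ be as in the lemma. The matrix $I+\sum_{M\in F\cup O}a_Ma_M^\intercal$ is block diagonal. Its block $A_F$ on $V'$ depends only on $F$, its other block $A_O$ depends only on $O$, and both are positive definite. Split the $N\times q$ matrix of columns of $Z$ into $Z_1$, with the rows in $V'$, and $Z_2$, with the other rows. By the matrix determinant lemma,
\[
\Phi(F\cup Z\cup O)=\det A_F\cdot\det A_O\cdot\det(P_F+P_O),\quad\text{where }P_F=Z_1^\intercal A_F^{-1}Z_1,\ \ P_O=I_q+Z_2^\intercal A_O^{-1}Z_2.
\]
The determinant of $P_F+P_O$ is a signed sum, over all $\binom{2q}{q}\le4^q$ minors of $P_F$, of that minor times the complementary minor of $P_O$. Thus $\Phi(F\cup Z\cup O)=\langle\psi_F,\xi_O\rangle$, where $\psi_F$ lists the minors of $P_F$, each multiplied by $\det A_F$, and $\xi_O$ depends only on $O$ and $Z$.

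We choose $\Lc'$ as in~\cite{AK}. Start with a sublist whose vectors form a basis of the span of $\{\psi_F:F\in\Lc\}$. While some $\psi_F$ has a coefficient of absolute value greater than $2$ in the current basis, swap it for the corresponding basis vector. Fix a set of coordinates on which the initial basis forms a nonsingular square matrix. Each swap more than doubles the absolute value of the determinant on these coordinates. The entries are rationals of polynomial length, so there are only polynomially many swaps.

At the end, $|\Lc'|\le4^q$, and every $\psi_F$ is a combination of the vectors of $\Lc'$ with coefficients in $[-2,2]$. So for every $F\in\Lc$ and every $O$, some $F'\in\Lc'$ satisfies $\Phi(F\cup Z\cup O)\le2\cdot4^q\,\Phi(F'\cup Z\cup O)$. By~\eqref{phi},
\[
t^{2h(F\cup Z\cup O)-2h(F'\cup Z\cup O)}\ \le\ 8\cdot4^q\,2^{N+|\Uc|}\Lambda^2\ <\ t^2.
\]
Since $h$ is integer-valued, $h(F\cup Z\cup O)\le h(F'\cup Z\cup O)$. \qed

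\section{Proof of Lemma~\ref{mix}}
We run swap rounding~\cite{CVZ}, using~\eqref{exch} to choose the swaps. Take a base $B_i$ made of members of $\M_i$ and root edges, with $\omega(B_i)=h(\M_i)$. Let $x=\sum_i\lambda_i\chi^{B_i}$, where $\chi^{B_i}$ is the indicator vector of $B_i$, and let $\Omega=\sum_i\lambda_i\omega(B_i)$.

We merge the bases two at a time. If $B_1=B_2$, replace them by one base with multiplier $\lambda_1+\lambda_2$. Otherwise, pick $a\in B_1\sm B_2$, and find $a'\in B_2$ that satisfies~\eqref{exch} with $Y=\{a\}$; recall that $\omega$ can be evaluated by matroid intersection. Both new sets are bases, so $a'\notin B_1$. With probability $\lambda_2/(\lambda_1+\lambda_2)$, replace $B_1$ by $B_1-a+a'$. Otherwise, replace $B_2$ by $B_2-a'+a$. The two bases get closer at each step, so after polynomially many steps a single base $B$ remains.

The expected change of $\Omega$ in one step is $\lambda_1\lambda_2/(\lambda_1+\lambda_2)$ times the slack in~\eqref{exch}, which is nonnegative. So $\mathbb E[\omega(B)]$ is at least the initial value of $\Omega$. Since $\omega(B)$ is an integer in $[0,NW]$, it is at least the floor of this value with probability at least $1/(NW)$.

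In one step, $x$ changes by a mean-zero multiple of $\chi^{\{a\}}-\chi^{\{a'\}}$. The function $\prod_{M\in\Cc_p}(1+\e x_M)$ is concave along this direction, so its expectation does not increase. Writing $\mu_p=\sum_i\lambda_i|\M_i\cap\Cc_p|$, we obtain $\mathbb E\bigl[(1+\e)^{|B\cap\Cc_p|}\bigr]\le e^{\e\mu_p}$. By Markov's inequality and $\ln(1+\e)\ge\e/(1+\e)$,
\[
\Pr\Bigl[|B\cap\Cc_p|>(1+\e)\mu_p+\tfrac2\e\ln(2N^2W)\Bigr]\le\frac1{2N^2W}.
\]
There are at most $N$ families $\Cc_p$. So, with probability at least $1/(2NW)$, the menus in $B$ form a family $\M$ with all the required properties. These properties can be checked, and we repeat the experiment until they hold. \qed

\end{document}
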